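\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{\sffamily #1}}

\title{Effective boundedness of Fano type fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar proved that $\epsilon$-lc Fano type fibrations of dimension $d$ over bases of degree at most $r$ are bounded. We show that their total spaces have projective embeddings of degree at most $\exp(Cr^c)$, and Picard number at most $Cr^c$, where $c=c(d)$ and $C=C(d,\epsilon)$. From dimension three on, the exponential cannot be avoided. Over curves we find the optimal exponent: the largest degree is $\exp(r^{d-1+o(1)})$ and the largest Picard number has order $r^{d-1}$.
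\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

All varieties are defined over $\C$. The contractions that occur in the minimal model program, whether flipping, divisorial or of fibre type, are of Fano type, and each carries a boundary making it a log Calabi-Yau fibration. Birkar \cite{B1,B2} found the conditions under which such fibrations are bounded.

\begin{defn}
A \emph{$(d,r,\epsilon)$-Fano type fibration} is a contraction $f\colon X\to Z$ together with a $d$-dimensional projective $\epsilon$-lc pair $(X,B)$, subject to three conditions:
\begin{itemize}
\item $X$ is of Fano type over $Z$;
\item $K_X+B\sim_\R f^*L$ for an $\R$-divisor $L$ on $Z$;
\item $Z$ has a very ample divisor $A$ with $A^{\dim Z}\le r$ and $A-L$ ample.
\end{itemize}
\end{defn}

The main theorem of \cite{B1}, Theorem 1.2 there, says that every such $X$ has a very ample divisor $H$ with $H^d$ bounded in terms of $d,r,\epsilon$. It has been extended to polarised log Calabi-Yau fibrations by Jiang, Jiao and Zhu \cite{JJZ} and by H. Zhu \cite{Zh}; see also Jiao \cite{Jiao} for minimal modifications. These results are qualitative. They pass through noetherian arguments in families that depend on $r$. Anticanonical volumes have been estimated \cite{Ji,BDY}, but we know of no earlier estimate for $H^d$.

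\smallskip
{\bf Question.} {\it How fast does the degree of a Fano type fibration grow with $r$?}

\topic{An effective bound.}
Our main result is a singly exponential bound. The constants of the BAB theorem enter only through the general log fibre $(F,B|_F)$, so we record its singularities separately.

\begin{thm}\label{t-main}
Let $d$ be a natural number and $\eta>0$. There are $c$ depending only on $d$, and $C$ depending only on $d,\eta$, with the following property. Let $(X,B)\to Z$ be a $(d,r,\epsilon)$-Fano type fibration whose general log fibres are $\eta$-lc. Then
$$
\rho(X)\le C(r/\epsilon)^c,
$$
and $X$ has a very ample divisor $H$ such that $H-f^*A$ is nef and
$$
H^d\le \exp\big(C(r/\epsilon)^c\big).
$$
\end{thm}

One can always take $\eta=\epsilon$, so the theorem covers all the fibrations in Birkar's theorem. For crepant models, where $f$ is birational, one can take $\eta=1$, and both constants then depend only on $d$.

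\topic{Fibrations over curves.}
Over a curve we can say what the exponent is.

\begin{thm}\label{t-curve}
Let $d$ be a natural number and $\epsilon>0$. There is $C$ depending only on $d,\epsilon$ such that every $(d,r,\epsilon)$-Fano type fibration with $\dim Z=1$ satisfies $\rho(X)\le Cr^{d-1}$ and has a very ample divisor $H$ with $H-f^*A$ nef and
$$
H^d\le \exp\big(Cr^{d-1}\log 2r\big).
$$
\end{thm}

\topic{Sharpness.}
Volumes, local Cartier indices and Picard numbers all turn out to grow polynomially, so one might hope for a polynomial bound on the degree too. There is none.

\begin{thm}\label{t-lower}
For each $d\ge 3$ there is $c>0$ with the following property. If $\epsilon\le \frac12$ and $r/\epsilon\ge 1/c$, then there is a $(d,r,\epsilon)$-Fano type fibration $(X,B)\to\PP^1$, with $\frac12$-lc general log fibres, on which every ample Cartier divisor $H$ satisfies
$$
H^d\ge \exp\big(c(r/\epsilon)^{d-1}\big).
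$$
Its small $\Q$-factorialisations have Picard number at least $c(r/\epsilon)^{d-1}$.
\end{thm}

Thus both bounds in Theorem \ref{t-main} are optimal up to the values of $c$ and $C$. In Theorem \ref{t-curve} the exponent $d-1$ is optimal in both bounds when $d\ge3$ and $\epsilon\le\frac12$.

\section{\bf Further results and remarks}

\topic{Boundaries and generalised pairs.}
In Theorems \ref{t-main} and \ref{t-curve} we have $B\cdot H^{d-1}\le (d+2)H^d$, because $|K_X+(d+1)H|\neq\emptyset$. So if $0\le\Delta\le B$ has non-zero coefficients $\ge\delta$, then $\Supp\Delta$ has degree at most $(d+2)H^d/\delta$. This makes the log boundedness statement \cite[Theorem 1.3]{B1} effective as well. By \cite[Lemma 3.24]{B1}, both theorems also hold for generalised $(d,r,\epsilon)$-Fano type fibrations, with $C$ depending on $d,\epsilon$.

\topic{What remains open.}
We expect the exponent $d-1$ to be right over bases of every dimension, but we prove this only over curves. We do not know whether the factor $\log 2r$ in Theorem \ref{t-curve} is needed, and we do not make the constants $C$ explicit.

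\topic{Plan of the paper.}
Section 3 fixes notation and states the results we quote. In Section 4 we bound multiplicities along lc places. Birkar does this by reducing to toric geometry through bounded families \cite{B4,B5}. We instead write down a map to a torus using iterated Jacobians, and then apply Diophantine approximation, as Alexeev and Borisov do in the toric case \cite{AB}. Section 5 adapts Koll\'ar's effective freeness method \cite{Ko} to Weil divisors. Section 6 proves polynomial bounds for thresholds, volumes and local indices. Its induction, and its use of the cone theorem and of complements, follow \cite[Section 5]{B1} and Jiang \cite{Ji}. Section 7 bounds the rank and the generators of the N\'eron-Severi group. Theorems \ref{t-main}, \ref{t-curve} and \ref{t-lower} are proved in Sections 8, 9 and 10.

\section{\bf Preliminaries}

\subsection{Notation}
We write $D\preceq D'$ if $D'-D$ is pseudo-effective. Log discrepancies are denoted by $a(E,X,B)$ and are extended homogeneously to positive multiples of $\ord_E$. A Weil divisor has \emph{local index $\le I$} if near each point some multiple $mD$ with $1\le m\le I$ is Cartier. A variety has local index $\le I$ if all its $\Q$-Cartier Weil divisors do. We use \cite{BCHM} and Kawamata-Viehweg vanishing freely.

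\subsection{$\mu$-fibrations}\label{ss-mu}
Fix $d$ and $\eta$, and let $\mu\ge2$. A \emph{$\mu$-fibration} consists of a contraction $f\colon X\to Z$, a $\Q$-boundary $B$ and a very ample divisor $A$ on $Z$ such that
\begin{itemize}
\item $X$ is $\Q$-factorial, projective of dimension $d$, and of Fano type over $Z$,
\item $(X,B)$ is $\frac1\mu$-lc and its general log fibres are $\eta$-lc,
\item $K_X+B\sim_\Q f^*A$ and $A^{\dim Z}\le\mu$.
\end{itemize}
A small $\Q$-factorialisation of a fibration as in Theorem \ref{t-main} becomes a $\mu$-fibration with $\mu=2r/\epsilon$, after halving $\eta$. Indeed, add to $B$ a general member of $|f^*(A-L)|_\R$ and then perturb the coefficients as in \cite[Lemma 3.11]{B1}. We write
$$
x\lesssim y \quad\text{if}\quad x\le C\mu^cy \ \text{ with } c=c(d),\ C=C(d,\eta),
$$
and we call $x$ \emph{exponentially bounded} if $\log x\lesssim1$.

Pullbacks of $A$ are again denoted by $A$. Put
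$$
N=2A-K_X\sim_\Q B+A .
$$
This divisor is big, and $K_X\preceq A\preceq N$.

An MMP over $Z$ takes $\mu$-fibrations to $\mu$-fibrations. Let $X^+$ be a minimal model of $-K_X$ over $Z$. Pushdown $P\mapsto P^+$ identifies $|N|_\Q$ with $|N^+|_\Q$, and
\begin{equation}\label{e-plus}
\ord_EP-\ord_EP^+=a(E,X,0)-a(E,X^+,0)\ge0 .
\end{equation}

We need three theorems of Birkar. The second is combined here with the ACC for lc thresholds \cite{HMX}.

\begin{thm}[{\cite[Theorem 1.2]{B3}, \cite{B4}; cf. \cite[Theorem 1.6]{B1}}]\label{t-fibre}
Let $(F,B_F)$ be a $\Q$-factorial projective $\eta$-lc pair of dimension $\le d$, with $F$ of Fano type and $K_F+B_F\sim_\Q0$. There is $C=C(d,\eta)$ such that $\rho(F)\le C$, $\vol(-K_F)\le C$, and $\ord_EP\le C\,a(E,F,B_F)$ for all $E$ and all $P\in|-K_F|_\Q$. If $-K_F$ is nef, then $|-mK_F|$ defines a birational map for some $m\le C$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.10]{B1}}]\label{t-compl}
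There are $n$ and $\epsilon_0>0$ depending only on $d$ with the following property. Let $X$ be $\Q$-factorial, projective of dimension $d$, and of Fano type over $Z$. Let $T\subset X$ be a prime divisor over a closed point $z$ with $(X,(1-\epsilon_0)T)$ lc. Let $L$ be the pullback of an ample Cartier divisor on $Z$, with $L-(K_X+T)$ nef and big. Then there is $\Lambda\ge T$ such that $(X,\Lambda)$ is lc over a neighbourhood of $z$ and $n(K_X+\Lambda)\sim(n+2)L$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.4]{B5}}]\label{t-sh}
There is $n=n(d,\epsilon)$ with the following property. Let $(X,B)$ be $\epsilon$-lc of dimension $d$, with $X$ of Fano type over a curve $Z$ and $K_X+B\sim_\Q0/Z$, and let $z\in Z$. Then $(X,B+\frac1nf^*z)$ is lc. If $-K_X$ is ample over $Z$, then $K_X$ has a klt $n$-complement over $z$.
\end{thm}

Local indices are controlled through local volumes, as in \cite{XZ,HQZ}.

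\begin{lem}\label{l-index}
Let $X$ be a projective klt variety of dimension $d$ and $N$ a big $\Q$-Cartier divisor. Suppose $(X,\frac1TP)$ is lc for all $P\in|N|_\Q$. Then $X$ has local index $\le (dT)^d/\vol(N)$.
\end{lem}
\begin{proof}
Let $u$ be a valuation centred at a closed point $x$. If $\lambda^d\vol(u)<\vol(N)$, a dimension count gives $P\in|N|_\Q$ with $u(P)\ge\lambda$, so $u$ has log discrepancy $\ge\lambda/T$. Hence $\widehat{\vol}(x,X)\ge\vol(N)/T^d$. By \cite[Corollary 1.4]{XZ}, indices at $x$ are at most $d^d/\widehat{\vol}(x,X)$.
\end{proof}

\subsection{Degrees}\label{ss-deg}
Let $W$ be smooth projective of dimension $d$, and let $H$ be a free divisor defining a birational morphism. The ramification divisor of the map given by $d+1$ general sections lies in $|K_W+(d+1)H|$.

For $D=\sum d_iD_i$ put $\|D\|=\sum|d_i|\,D_i\cdot H^{d-1}$. For a rational function or pluricanonical form $\xi$ put $\|\xi\|=\|\Div\xi\|$. This does not change on higher models of $W$. Counting poles gives
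\begin{equation}\label{e-jac}
\|dy_1\wedge\dots\wedge dy_d\|\le K_W\cdot H^{d-1}+2\textstyle\sum\|y_i\|.
\end{equation}
Let $N_y$ be the pullback of a point under $y\colon W\dashrightarrow\PP^1$, on a model where $y$ is a morphism. Siu's inequality \cite[Theorem 2.2.15]{La} gives $N_y\preceq d\|y\|H$, so
\begin{equation}\label{e-siu}
N_{y_1}\cdots N_{y_d}\le d^dH^d\textstyle\prod\|y_i\|.
\end{equation}

\begin{lem}\label{l-deg}
Suppose further that $\phi\colon W\to X$ is a log resolution of a $\Q$-factorial klt variety, and that $M$ is nef on $X$ with $K_X\preceq M$ and $H\preceq\phi^*M$. Let $0\le\Lambda\preceq kM$ with $k\ge1$ and $K_X+\Lambda$ nef, and write $K_W+\Lambda_W=\phi^*(K_X+\Lambda)$. Then $H^d$, $|K_W\cdot H^{d-1}|$ and $\frac1k\|\Lambda_W\|$ are at most $C(d)M^d$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the reduced exceptional divisor and put $P=K_W+\frac12\Sigma+(2d+1)H$. Run an MMP on $K_W+\frac12\Sigma$ over the image of $|H|$. This preserves $\vol(P)$ and $P\cdot H^{d-1}$, and it makes $P-H$ nef by the bound on lengths of extremal rays. So
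$$
P\cdot H^{d-1}\le\vol(P)\le\vol(\phi_*P)\le(2d+2)^dM^d.
$$
As $K_W+(d+1)H$ is effective, this bounds $H^d$, $\Sigma\cdot H^{d-1}$ and $|K_W\cdot H^{d-1}|$. Finally, $\Lambda_W\le\phi^*\Lambda+\Sigma$ and $\Lambda_W\cdot H^{d-1}\ge-K_W\cdot H^{d-1}$.
\end{proof}

\section{\bf Multiplicities along lc places}

Let $K$ be the function field of a $d$-dimensional variety. A rational $n$-canonical form $\omega$ is \emph{logarithmic along} a prime divisor $E$ if the following holds on some smooth projective model where $E\cup\Supp\Div\omega$ has simple normal crossings: $\omega$ has a pole of order exactly $n$ along $E$, and poles of order $\le n$ along the components meeting $E$.

\begin{lem}\label{l-chart}
Let $\omega$ be logarithmic along $E$, let $h_1,\dots,h_d$ be a transcendence basis of $K$, and let $\ord_Ex_1>0$. Then there are functions
$$
x_i=(d\log x_1\wedge\dots\wedge d\log x_{i-1}\wedge dh_{j_i}\wedge\dots\wedge dh_{j_d})^{\otimes n}/\omega,\qquad 2\le i\le d,
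$$
with the indices $j_i,\dots,j_d$ depending on $i$, such that $x_1,\dots,x_d$ is a transcendence basis and $\ord_E$ is a monomial valuation on $\C(x_1,\dots,x_d)$.
\end{lem}
\begin{proof}
The completion of $K$ along $E$ is isomorphic to $\C(E)((\pi))$. It suffices to make the leading terms of the $x_i$ algebraically independent. Assume this for $x_1,\dots,x_{i-1}$, and choose the indices so that $x_i\neq0$.

We first choose the isomorphism so that $x_1,\dots,x_{i-1}$ equal their leading terms. The group they generate has a basis $y_1,\dots,y_{i-1}$ with $\ord_Ey_1=e>0$ and the other $y_j$ units. These units have independent residues, so they lie in a coefficient field. Extracting the $e$-th root of a $1$-unit, we can then choose $\pi$ with $y_1\in\C(E)\pi^e$.

Using $d\log\pi$ and the differentials of $\C(E)$, expand differential forms as Laurent series in $\pi$. Each term is a rational form on $E\times\mathbb G_m$, and $d$ acts termwise. The form $\theta=\bigwedge_{j<i}d\log x_j$ has a single term. Since $dh_{j_i}\wedge\dots\wedge dh_{j_d}$ is exact, the leading terms $\bar x_i$ and $\bar\omega$ satisfy
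$$
\bar x_i\,\bar\omega=(\theta\wedge d\beta)^{\otimes n}
$$
for some rational form $\beta$ on $E\times\mathbb G_m$. Here $\bar\omega$ is the product of $(d\log\pi)^{\otimes n}$ and the residue of $\omega$. So it has poles of order $\le n$ on every smooth model.

Take a smooth projective model of $E\times\mathbb G_m$ on which $x_1,\dots,x_{i-1}$ are morphisms to $\PP^1$ and the poles of all these forms lie in a simple normal crossing divisor $\Sigma$. Let $F$ be a component of a general fibre of $(x_1,\dots,x_{i-1})$. It has positive dimension. If $\bar x_i$ were algebraic over $\C(x_1,\dots,x_{i-1})$, it would be a non-zero constant on $F$. Then $d\beta|_F$ would be a non-zero top form with logarithmic poles along $\Sigma$ that is exact on $F\setminus\Sigma$. But logarithmic forms inject into the cohomology of $F\setminus\Sigma$ \cite[3.2.13]{De}, a contradiction.
\end{proof}

\begin{prop}\label{p-mult}
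Let $R\ge2$. Let $(X,B)$ be a projective $\frac1R$-lc pair of dimension $d$ with $K_X+B\sim_\Q A$, where $A$ is free. Let $W\to X$ be a resolution with crepant boundary $B_W$, and let $H$ be as in \ref{ss-deg}. Suppose that $a(E,X,B)\le1$, that $\omega$ is an $n$-canonical form logarithmic along $E$, and that $t$ is a non-zero rational function. If
$$
n,\quad H^d,\quad |K_W\cdot H^{d-1}|,\quad A\cdot H^{d-1},\quad \|B_W\|,\quad \|\omega\|,\quad \|t\|
$$
are all at most $R$, then $\ord_Et\le R^{c(d)}$.
\end{prop}
\begin{proof}
Assume $e=\ord_Et>0$. Below, $c$ denotes various constants depending only on $d$. Apply Lemma \ref{l-chart} with $x_1=t$ and with the $h_i$ ratios of general sections of $H$. Put $\omega_x=\bigwedge d\log x_i$. By \eqref{e-jac} and \eqref{e-siu}, the numbers $\|x_i\|$, $\|\omega_x\|$ and $\kappa=[K:\C(x)]$ are at most $R^c$.

For $0\neq w\in\Q^d$ let $v_w$ be the monomial valuation of $\C(x)$ with weights $w$. It has finitely many extensions $u$ to $K$. Each is a multiple $b\ord_{E'}$, where $\omega_x$ has a simple pole along $E'$. If $w\in\Z^d$ then $b\ge1/\kappa$, so
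\begin{equation}\label{e-low}
a(u,X,B)\ge 1/(R\kappa).
\end{equation}

Given $A_0\in|A|$, take a $q$-canonical form $\Omega$ with divisor $q(A_0-B_W)$, and put $\psi=\Omega/\omega_x^{\otimes q}$. Then $\|\psi\|\le qR^c$. Moreover $a(u,X,B)=u(\psi)/q$ for every $u$ as above whose centre is not contained in $A_0$.

Let $\sum_{j=0}^k F_j(x)\psi^{k-j}=0$ be the irreducible polynomial relation. Its degree in $x_i$ is at most $N_\psi\prod_{j\ne i}N_{x_j}\le qR^c$. By the Newton polygon,
$$
\alpha(w):=\min_{u\text{ extends }v_w}\frac{u(\psi)}q=\min_{j\ge1}\frac{v_w(F_j)-v_w(F_0)}{jq}.
$$
So $\alpha$ is positively homogeneous, and Lipschitz for the sup norm with a constant $\lambda=R^c$ independent of $A_0$ and $q$.

Let $w=\frac1e(\ord_Ex_i)_i$, so that $w_1=1$, and let $Q=\lceil2R\kappa\lambda\rceil$. Dirichlet's theorem gives an integer $1\le m\le Q^{d-1}$ and $w'\in\Z^d$ with $w'_1=m$ and $|w'-mw|\le1/Q$. Now choose $A_0$ containing neither the centre of $E$ nor the centre of any extension of $v_{w'}$. Then $\alpha(w)\le1/e$, and \eqref{e-low} gives
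$$
\frac1{R\kappa}\le\alpha(w')\le\frac me+\frac1{2R\kappa}.
$$
Therefore $e\le2R\kappa Q^{d-1}$.
\end{proof}

\section{\bf Base points of Weil divisors}

The global Cartier index of a divisor can be exponential in its local index. The next lemma lets us avoid it.

\begin{lem}\label{l-free}
Let $(X,B)$ be a projective klt pair of dimension $d$ with rational boundary. Let $M$ be an ample Weil divisor of local index $\le I$ with $M-(K_X+B)$ nef. Then for each $x\in X$ there is $m\le(2I)^{c(d)}$ such that $mM$ is Cartier and free at $x$.
\end{lem}
\begin{proof}
Let $L$ be the least multiple of $M$ that is Cartier near $x$. Put $\Bs_m=\bigcap_{1\le j\le m}\Bs|jL|$, with $\Bs_0=X$, and put $J=(d+1)I^{2d}$. We show that no component $S\ni x$ of $\Bs_m$ is contained in $\Bs_{dm+2+J}$. Applying this $d+1$ times proves the lemma.

\step{1}{We reduce to the non-vanishing of an Euler characteristic.}
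Suppose first that $S\ne X$. Consider the subsystem of $|m!L|$ spanned by powers of sections of $jL$ for $j\le m$. On a log resolution $\phi\colon W\to X$ it gives $\phi^*L\sim_\Q G+Q$, where $G\ge0$ is the fixed part and $Q$ is semi-ample. Near $x$ its base ideal lies in $\mathcal I_S^{m!/m}$. So the lc threshold of $G$ with respect to $(W,B_W)$ over the generic point of $S$ is at most $dm$, by \cite[Theorem 18.22]{K+}.

Write $\phi^*L\sim_\Q A'+E'$ with $A'$ ample and $E'\ge0$, all supports having simple normal crossings. By tie breaking, we can choose $E'$, a small $\delta>0$ and $s\le dm$ so that
$$
\Theta=B_W+sG+\delta E'
$$
has a component $F$ with coefficient $1$ and $\phi(F)=S$, while every other component whose image contains $S$ has coefficient $<1$. Put
$$
D_j=\lceil j\phi^*L-\Theta\rceil,\qquad p(j)=\chi\big(F,(D_j+F)|_F\big).
$$
For $j\ge dm+2$ the divisor $j\phi^*L-\Theta-K_W$ is ample, and its coefficient along $F$ is an integer. So $H^1(D_j)=0$ and $p(j)=h^0((D_j+F)|_F)$. If $p(j)\neq0$, we get a section of $D_j+F$ not vanishing along $F$. It is a section of $jL$ not vanishing along $S$. Also $p(j)\ne0$ for large divisible $j$, because $\lceil F-\Theta\rceil$ is effective over the generic point of $S$ and $L$ is ample.

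If $S=X$, the same conclusions hold with $p(j)=\chi(W,\lceil j\phi^*L-B_W\rceil)$.

\step{2}{We show that $p$ satisfies a short recurrence.}
Each coefficient of $\phi^*L$ has denominator $\le I$. So each coefficient of $D_j-j\phi^*L$ is periodic in $j$ with period $\le I$. By Riemann-Roch, $p(j)$ is a polynomial of degree $\le d$ in $j$ and these coefficients. Hence it is a linear combination of the functions $j^k\zeta^j$, where $k\le d$ and $\zeta$ is a root of unity of order $\le I^d$. It therefore satisfies a linear recurrence of order $\le J$. As it is non-zero for some arbitrarily large $j$, it cannot vanish at $J$ consecutive integers.
\end{proof}

\begin{lem}\label{l-loj}
Let $(X,\Delta)$ be a $\Q$-factorial projective pair and $f\colon X\to Z$ a morphism mapping the non-klt locus to a finite set. Let $D$ be a Weil divisor with $D-(K_X+\Delta)$ nef and big. Let $E$ be a divisor over $X$ mapping to a closed point $z$, and suppose $D$ is Cartier and free at a point $x$ of the centre of $E$. Then
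$$
a(E,X,\Delta)+h^0(D)\ord_E\mathfrak m_z>0 .
$$
\end{lem}
\begin{proof}
Take a log resolution $\phi\colon W\to X$ on which $E$ appears, with crepant boundary $\Delta_W$. The subsheaf $\mathcal F=\phi_*\mathcal O_W(\lceil\phi^*D-\Delta_W\rceil)$ of $\mathcal O_X(D)$ has $H^1(\mathcal F)=0$, and the quotient $\mathcal Q$ is supported on the non-klt locus. So $(f_*\mathcal Q)_z$ has length at most $k=h^0(D)$, and is killed by $\mathfrak m_z^k$. Apply this to a section generating $\mathcal O_X(D)$ at $x$. It gives
$k\ord_E\mathfrak m_z\ge\lfloor1-a(E,X,\Delta)\rfloor$.
\end{proof}

\section{\bf Polynomial bounds on Fano type fibrations}

\begin{prop}\label{p-poly}
Let $(X,B)\to Z$ be a $\mu$-fibration.
\begin{enumerate}
\item There is a natural number $l\lesssim1$ such that $D+lA$ is semi-ample for every $\Q$-divisor $D$ that is nef over $Z$ and satisfies $-N\preceq D\preceq N$.
\item We have $\vol(N)\lesssim1$. There are a log resolution $\phi\colon W\to X$ and a free divisor $H$ on $W$ defining a birational morphism, with $H-A$ free and $H\preceq m\phi^*N$ for some $m\lesssim1$.
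\item We have $\ord_EP\lesssim a(E,X,0)$ for all $P\in|N|_\Q$ and all $E$ over $X$. The local index of $X$ is $\lesssim1$.
\item We have $\ord_E(P-P')\lesssim a(E,X,B)$ for all $P,P'\in|N|_\Q$ and all $E$ over $X$.
\end{enumerate}
\end{prop}

With an extra factor $2k$, the estimates in (3) and (4) hold for all effective $P\sim_\Q P'$ with $P\preceq kN$: add a member of $|2kN-P|_\Q$.

\begin{proof}
If $Z$ is a point, everything follows from Theorem \ref{t-fibre} and Lemma \ref{l-index}, with bounds independent of $\mu$. Assume $\dim Z>0$ and use induction on $\dim Z$.

\step{1}{We control singularities away from finitely many fibres.}
Let $G\subset X$ be a component of a very general member of $|A|$. Up to $\Q$-factorialisation, $(G,B|_G)$ is a $2^d\mu$-fibration over a base of smaller dimension, and its divisor $N_G$ equals $(N+A)|_G$. We claim the following.

\smallskip
$(*)$ For $k\ge1$ there is a rational $0<\tau\le\frac12$ with $1/\tau\lesssim k$ and the following property. If $0\le P,P'\preceq kN$ and $P-P'$ is nef over $Z$, then $(X,B+\tau(P-P'))$ is sub-klt outside finitely many fibres.
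\smallskip

Choose $G$ after $P,P'$, and let $E$ be a divisor over $G$. By (1) on $G$, there are effective $A_0\sim_\Q 2klA|_G$ and $P''\sim_\Q(P-P')|_G+A_0$ not containing the centre of $E$. By (4) on $G$,
$$
\ord_E(P-P')|_G=\ord_E\big((P|_G+A_0)-(P'|_G+P'')\big)\lesssim k\,a(E,G,B|_G).
$$
So the restriction of the sub-pair to $G$ is sub-klt for a suitable $\tau$. Bertini's theorem on a log resolution gives $(*)$.

\step{2}{We prove (1).}
Take $P\in|D+2N|_\Q$ and put $\Delta=B+\tau(P-2B)\ge0$, with $\tau$ from $(*)$. Then $K_X+\Delta\sim_\Q\tau D+(1+2\tau)A$ is nef over $Z$, and in particular on the non-lc locus. By the cone theorem \cite[Theorem 1.1]{Fu}, each of its negative extremal rays is spanned by a curve $\Gamma$ with $(K_X+\Delta)\cdot\Gamma\ge-2d$. Such a curve has $A\cdot\Gamma\ge1$. So $K_X+\Delta+2dA$ is nef. It is semi-ample over $Z$, and adding $A$ makes it semi-ample \cite[Lemma 3.4]{B1}. This proves (1).

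By \eqref{e-plus} and Lemma \ref{l-index}, it is enough to prove (2)--(4) on $X^+$. So assume $X=X^+$. By (1) there is $l\lesssim1$ such that
$$
M=N+lA
$$
is semi-ample and big, with $M-A$ nef. Note that $N\preceq M\preceq(l+1)N$.

\step{3}{We prove (2).}
Let $F$ be a general fibre. Let $V\subseteq X$ be a positive-dimensional subvariety through a very general point, and $V'$ a component of a general fibre of $V\to f(V)$. Since $M-A$ is nef, Theorem \ref{t-fibre} gives
\begin{equation}\label{e-sub}
M^{\dim V}\cdot V\ge(-K_X)^{\dim V'}\cdot V'\ge1/C(d,\eta).
\end{equation}
By the bound for Seshadri constants at very general points and the resulting birationality criterion \cite[Theorem 3.1 and Section 4]{EKL}, the system $|K_W+\lceil m\phi^*M\rceil|$ is birational for some $m=m(d,\eta)$. Let $H$ be its movable part, which we can assume is free, plus $A$. Then $H\le\phi^*\phi_*H\preceq(m+2)\phi^*M$.

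It remains to bound $M^d$. If $\dim Z\ge2$, the Hodge inequality gives
$$
M^d\le(M^{d-1}\cdot A)^2/(M^{d-2}\cdot A^2).
$$
The numerator is $\lesssim1$ by (2) on $G$, and the denominator is bounded below as in \eqref{e-sub}.

Suppose $\dim Z=1$. Take $\tau$ from $(*)$ for $k=l+1$, and put $\lambda=(2+(l+2)\deg A)/\tau$. If $M-\lambda F$ is big, take $P\in|M-\lambda F|_\Q$ and put $\Delta=(1-2\tau)B+\tau P$. By $(*)$ applied to $P-B$, the non-klt locus of $(X,\Delta)$ is vertical. Moreover
$$
-(K_X+\Delta)\equiv\tau M+\tau\lambda F-(1+2\tau(l+1))A .
$$
So $-(K_X+\Delta+F_1+F_2)$ is nef and big for two general fibres $F_1,F_2$. This contradicts the connectedness principle \cite[Theorem 17.4]{K+}. Hence $M-\lambda F$ is not big, and Siu's inequality gives
\begin{equation}\label{e-vol}
M^d\le d\lambda\vol(-K_F)\lesssim1 .
\end{equation}

\step{4}{We show that $\ord_E\mathfrak m_z\lesssim a(E,X,B)$ for all $E$ and all closed $z\in Z$.}
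Let $P$ be the pullback of a general member of $|A|$ through $z$. Fix a rational $\epsilon'\le\min\{\epsilon_0,\frac1{2\mu}\}$ with $1/\epsilon'\lesssim1$, where $\epsilon_0$ is as in Theorem \ref{t-compl}. Let $s\le\frac12$ be maximal such that $(X,B+sP)$ is $\epsilon'$-lc. We must show $1/s\lesssim1$, so assume $s<\frac12$. Then some divisor $T$ over $z$ has $a(T,X,B+sP)=\epsilon'$. Since $s\ord_TP\ge\frac1{2\mu}$, it is enough to show $\ord_TP\lesssim1$.

Adding to $B+sP$ a general member of $|(1-s)A|_\Q$ gives a $\mu'$-fibration $(X,B')\to Z$ with polarisation $2A$ and $\mu'\lesssim1$. Extract $T$ if necessary and run an MMP on $-(K+T)$ over $Z$, ending with $X'$. As $X'$ is klt, $T$ is not contracted. We have $T\preceq A$, so by Step 2 the divisor $l'A-(K_{X'}+T)$ is nef and big for some $l'\lesssim1$.

Apply Theorem \ref{t-compl} on $X'$. The crepant transform $\Lambda$ of the complement on $X$ is effective, because the MMP is negative for $-(K+T)$. It is lc over $z$ and has $T$ as an lc place. Take $A_1\in|A|$ missing $z$. Then there is an $n$-canonical form $\omega$ with divisor $(n+2)l'A_1-n\Lambda_W$, and it is logarithmic along $T$. Let $t$ be a function with divisor $P-A_1$. By Step 3 and Lemma \ref{l-deg}, Proposition \ref{p-mult} applies to $(X,B')$, $T$, $\omega$ and $t$ with $R\lesssim1$. Hence $\ord_TP=\ord_Tt\lesssim1$.

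\step{5}{We prove (3).}
Let $P\in|N|_\Q$ and $\Delta=(1-2\tau)B+\tau P$, with $\tau$ from $(*)$. Then $(X,\Delta)$ is klt outside finitely many fibres, and
$$
(l+2)A-(K_X+\Delta)\sim_\Q\tau M+(l+1-2\tau-\tau l)A
$$
is nef and big. If $E$ maps to a closed point $z$, Lemma \ref{l-loj} gives
\begin{equation}\label{e-T}
\tau\ord_EP\le a(E,X,0)+h^0((l+2)A)\ord_E\mathfrak m_z .
\end{equation}
For other $E$ this holds without the last term. Since $h^0((l+2)A)\lesssim1$, Step 4 gives the first assertion of (3). The second follows from Lemma \ref{l-index}, as (2) bounds $\vol(N)$ from below. The same lemma applies to the ample model $X_0$ of $M$, because $X\to X_0$ is crepant. So $X_0$ also has local index $\lesssim1$.

\step{6}{We prove (4).}
As $N$ is nef over $Z$, $(*)$ shows that $(X,B+\tau P)$ is klt outside finitely many fibres for $P\in|N|_\Q$. Let $E$ map to a closed point $z$. By Lemma \ref{l-free} on $X_0$, there is $2\le j\lesssim1$ such that $jM$ is Cartier and free at a point of the centre of $E$. The divisor $jM-(K_X+B+\tau P)$ is nef and big, and
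$$
h^0(jM)\le h^0(\lfloor j\phi^*M\rfloor+H)\le\vol(j\phi^*M+H)+d\lesssim1 .
$$
Lemma \ref{l-loj} and Step 4 now give $\ord_EP\lesssim a(E,X,B)$. For other $E$ this holds by $(*)$. This implies (4).
\end{proof}

\section{\bf N\'eron-Severi groups}

In this section $(X,B)\to Z$ is a $\mu$-fibration, $H$ is as in Proposition \ref{p-poly}(2), and $H_X=\phi_*H$. Let $R_X\in|K_X+(d+1)H_X|$ be the pushdown of the ramification divisor in \ref{ss-deg}. It contains every prime divisor of $X$ contracted by $|H|$. We have $N\preceq(d+3)H_X$ and $H_X\preceq mN$.

\begin{prop}\label{p-count}
Let $D=E_1+\dots+E_k$ be a reduced divisor with $D\preceq m'N$, where $m'\lesssim1$. Then $k\lesssim1$.
\end{prop}
\begin{proof}
Take a multiple $L$ of $H_X$ with $2D\preceq L$. For $J\subseteq\{1,\dots,k\}$ put $D_J=L-\sum_{i\in J}E_i$, and let $Y_J$ be a minimal model of $D_J$ over $Z$. By Proposition \ref{p-poly}(1), after adding a multiple of $A$ to $L$ we can assume that each $D_J$ becomes semi-ample on $Y_J$. Both multiples can be taken $\lesssim1$.

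Proposition \ref{p-poly}(3) gives $1\le I,T\lesssim1$ such that each $Y_J$ has local index $\le I$, and all coefficients of members of $|D_J|_\Q$ are at most $T$. For a prime divisor $E$ on $X$, the asymptotic multiplicity $\sigma_E(D_J)$ is the difference between the orders along $E$ of $D_J$ and of its pushdown to $Y_J$. So it has denominator $\le I$.

Let $J\ne\emptyset$. Some $E=E_i$ with $i\in J$ is not contracted by the map to the ample model of $D_J$. Otherwise $H^0(jL)=H^0(jD_J)$ for divisible $j$, whereas $|L|$ has no fixed components. So $E$ is not in the augmented base locus of $D_J$, and $\sigma_E(D_J+sE)=0$ for small $s>0$. Thus $D'=D_J+E$ has $\sigma_E(D')<1$, and therefore $\sigma_E(D')\le1-1/I$.

Let $\Delta(D')$ be the Okounkov body \cite{LM} for a flag beginning with $E$. Its first coordinate $\nu_1$ has minimum $\sigma_E(D')$ and is at most $T$. Shrink it by the factor $1/(IT)$ towards a point where $\nu_1$ is minimal. The resulting copy lies in $\Delta(D')\cap\{\nu_1\le1\}$. A translate of $\Delta(D_J)$ lies in $\Delta(D')\cap\{\nu_1\ge1\}$. Hence
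$$
\vol(D_J)\le\big(1-(IT)^{-d}\big)\vol(D_{J\setminus\{i\}}).
$$
Iterating, $2^{-d}\le\vol(L-D)/\vol(L)\le(1-(IT)^{-d})^k$. So $k\le d(IT)^d$.
\end{proof}

\begin{prop}\label{p-gen}
We have $\rho(X)\lesssim1$. Moreover, $N^1(X/Z)$ is spanned by effective Weil divisors $G\preceq kN$, where $k$ is exponentially bounded.
\end{prop}
\begin{proof}
We can assume $d\ge2$.

\step{1}{We choose a model with few simplices.}
General sections of $H$ map $W$ birationally onto a hypersurface in $\PP^{d+1}$ of degree $v\lesssim1$. Let $V$ be its normalisation. As $H-A$ is nef, $W\to Z$ factors through $V$. Let $\partial$ be a section of the hypersurface by a form of degree $v$, containing its singular locus, and let $U$ be the complement of $\partial$. Let $W_1\to V$ be a log resolution which is an isomorphism over $U$. On each of these models we call the complement of $U$ the boundary.

Fix a divisor in each algebraic class of $H^2(W_1,\Z)$. Then choose very general linear sections $V=V_d\supset\dots\supset V_1$. Let $S\subseteq W_1$ be the preimage of $V_2$, and put $S^\circ=S\cap U$.

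A general projection maps $Z$ homeomorphically onto some $Z_0\subset\PP^{2d+1}$. Consider $\Pi=\PP^{d+1}\times Z_0$ and the images in $\Pi$ of $V$, of $V_2$ and of the boundary. These varieties have degree $\lesssim1$. So they are compact real algebraic sets of degree $\lesssim1$ in a Euclidean space whose dimension depends only on $d$. Cylindrical decomposition gives a compatible triangulation with $\lesssim1$ simplices \cite[Theorem 5.43 and Chapter 11]{BPR}. After barycentric subdivision, $U$ and $S^\circ$ deformation retract onto the subcomplexes disjoint from the boundary. In particular $b_2(U)\lesssim1$.

Call a prime divisor on $X$ \emph{special} if it does not appear as a divisor on $U$. Such a divisor lies in $R_X$ or over a component of $\partial$. So the sum of the special divisors is $\preceq m'N$ with $m'\lesssim1$. The space $N^1(X)$ is spanned by them and by at most $b_2(U)$ further classes. Proposition \ref{p-count} gives $\rho(X)\lesssim1$.

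\step{2}{We find small integral classes.}
Let $\mathcal T\subseteq H^2(W_1,\Q)$ be the image of $H^2(\Pi,\Q)$. It is the sub-Hodge structure spanned by $H$ and $H^2(Z,\Q)$. As $X$ is of Fano type over $Z$, the derived pushforward of $\mathcal O_{W_1}$ is $\mathcal O_Z$. So $Z$ is Du Bois \cite{Kov}, and $H^2(Z,\C)\to H^2(Z,\mathcal O_Z)=H^2(W_1,\mathcal O_{W_1})$ is onto. Hence $\mathcal T_\C$ contains $H^{2,0}(W_1)$.

Let $\mathcal L$ be the group of pairs $(\alpha,\beta)\in H^2(U,\Z)\times H^2_c(S^\circ,\Z)$ such that $\alpha$ and $\beta$ have the same image in $H^2(S^\circ,\Q)$ and $\beta\cdot\mathcal T=0$.

Let $\gamma\in H^2(W_1,\Q)$. The span of $\mathcal T|_S$ and the boundary curves is a sub-Hodge structure of $H^2(S,\Q)$ containing $H$. By the Hodge index theorem the intersection form is non-degenerate on it. So $\gamma|_S$ is the sum of an element of this span and a class orthogonal to it, and the latter comes from $H^2_c(S^\circ,\Q)$. It follows that
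\begin{equation}\label{e-span}
\gamma|_U\in\mathcal T|_U+\Q\text{-span of }\{\alpha\mid(\alpha,\beta)\in\mathcal L\}.
\end{equation}

By Cramer's rule, $H^2(\Pi,\Q)$ has a basis of integral simplicial cocycles with exponentially bounded entries. On cochains, the conditions defining $\mathcal L$ then form a linear system of size $\lesssim1$ with exponentially bounded integer coefficients. By Cramer's rule again, $\mathcal L\otimes\Q$ is spanned by elements $(\alpha,\beta)\in\mathcal L$ with $|\beta^2|$ exponentially bounded. Fix one of these, and view $\beta$ also as a class on $S$.

\step{3}{We represent $\alpha$ by a divisor.}
The map $H^2(U,\Q)\to H^2(S^\circ,\Q)$ is injective by the Lefschetz theorem \cite[II.1.2]{GM}, and the image of $\alpha$ has weight $2$. By strictness, a multiple of $\alpha$ extends to $W_1$. The group $H^3(W_1,U;\Z)$ is torsion free, since it embeds in the first cohomology of the smooth part of the boundary. So $\alpha$ itself extends to some $\gamma\in H^2(W_1,\Z)$.

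The class $\gamma|_S-\beta$ is a combination of boundary curves. Thus $\gamma\cdot\sigma\cdot H^{d-2}=0$ for all $\sigma\in H^{2,0}(W_1)$. Since $\sigma\cdot\bar\sigma\cdot H^{d-2}>0$ for $\sigma\ne0$, the class $\gamma$ has type $(1,1)$, and so is the class of a divisor.

Push this divisor down to $V$. By Bertini, the boundary components of $V$ and of $V_2$ correspond bijectively. Correcting the divisor along the boundary, we get a $\Q$-divisor $D$ on $V$, integral on $U$ with class $\alpha$, such that the Mumford pullback of $D|_{V_2}$ to $S$ has class $\beta$.

\step{4}{We bound $D$ on the surface.}
On $V_2$ we have $D\cdot H=0$ and $D^2=\beta^2$, and $D$ is trivial on boundary curves. For an integer $b$ with $b^2>|\beta^2|$, both classes $bH\pm D$ are big, of degree $bv$.

Let $\Gamma$ be a curve meeting $U$. Then $\Gamma\cdot\Gamma'\le(H\cdot\Gamma)(H\cdot\Gamma')$ for every curve $\Gamma'$. For $\Gamma'=\Gamma$ this is the Hodge index theorem. Otherwise use a general cone over the image of $\Gamma$ in $\PP^3$. Hence $|D\cdot\Gamma|\le bv\,H\cdot\Gamma$. So $k_0H\pm D$ are nef and big on $V_2$ for $k_0=bv+1$.

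Put $\mathcal F_j(k)=\mathcal O_{V_j}(\lfloor D\rfloor+kH)$. Vanishing on normal surfaces \cite[Theorem 5.1]{Sa} and duality give $H^1(\mathcal F_2(k))=0$ for $k\le-k_0$. Vanishing also shows that $h^0(K_{V_2}+\lceil D\rceil+kH)$ is a quadratic polynomial for $k\ge k_0$, so it is non-zero for some $k\le k_0+2$. Both $(v-4)H-K_{V_2}$ and $vH-(\lceil D\rceil-\lfloor D\rfloor)$ have sections. Therefore $\mathcal F_2(k_0+2v)$ has a section, and
$$
h^0(\mathcal F_2(k))\ge k^2/8\qquad\text{for } k\ge k_2:=2(k_0+2v).
$$

\step{5}{We lift sections and conclude.}
We use the exact sequences
$$
0\to\mathcal F_j(k-1)\to\mathcal F_j(k)\to\mathcal F_{j-1}(k)\to0 .
$$
For $j\ge2$ we have $H^1(\mathcal F_j(k))=0$ for $k\ll0$, since the depth is at least $2$. By induction on $j$, this vanishing holds for all $k\le-k_0$.

The curve $V_1$ has genus $\le v^2$, and $\lfloor D\rfloor$ has degree $\ge-v^2$ on it. So $b'=\sum_{k>-k_0}h^1(\mathcal F_1(k))$ is exponentially bounded. The sequences give $h^1(\mathcal F_j(k))\le b'(k+k_0)^{j-2}$ for $j\ge2$ and $k\ge-k_0$. Hence
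$$
h^0(\mathcal F_j(k))-h^0(\mathcal F_j(k-1))\ge h^0(\mathcal F_{j-1}(k))-b'(k+k_0)^{j-2}\qquad(k\ge0).
$$
By induction, $h^0(\mathcal F_j(k))\ge k^j/C(d)$ for $k\ge k_j$, with $k_j$ exponentially bounded.

So $\lfloor D\rfloor+k_dH$ is linearly equivalent to an effective divisor $G_\alpha$ of degree $\le k_dv$. Each component of $G_\alpha$ lies in a hypersurface section of degree $\le k_dv$, so its birational transform on $X$ is $\preceq k_dvH_X$. By \eqref{e-span}, every divisor on $W_1$ is numerically equivalent over $Z$ to a combination of $H$, the $G_\alpha$ and boundary divisors. Thus $N^1(X/Z)$ is spanned by $H_X$, the special divisors, and the transforms of the components of the $G_\alpha$.
\end{proof}

\section{\bf Effective boundedness}

\begin{prop}\label{p-ample}
Let $(X,B)\to Z$ be a $\mu$-fibration with local index $\le I$. Suppose $N^1(X/Z)$ has a basis of effective Weil divisors $G_1,\dots,G_\rho\preceq kN$, where $k\ge1$. Let $X\to X_1$ be a birational contraction over $Z$. Then $X_1$ has a very ample divisor $H$ with $H-A$ nef and
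$$
H^d\le3^{dI}\big((\rho+1)bk\big)^{d(\rho+2)},\qquad\text{where } b\lesssim1 .
$$
\end{prop}
\begin{proof}
\step{1}{We bound the walls of the nef cone.}
Let $R$ be an extremal ray of $X$ over $Z$. We claim that $(G_j\cdot R)_j$ is proportional to an integer vector with entries $\lesssim k$ in absolute value.

Suppose $K_X\cdot R\le0$, and let $\Gamma$ be a curve of least degree in $R$. Then $N\cdot\Gamma=-K_X\cdot\Gamma\le2d$. By Proposition \ref{p-poly}(3) there is $\tau$ with $1/\tau\lesssim k$ such that $(X,\tau P)$ is klt whenever $0\le P\preceq2kN$. The bound on lengths of extremal rays gives $P\cdot\Gamma\ge-2d/\tau$. Taking $P=G_j$ and $P\in|2kN-G_j|_\Q$, we get $|G_j\cdot\Gamma|\lesssim k$.

The degrees of Weil divisors on $\Gamma$ form a cyclic group. Let $M\cdot\Gamma>0$ generate it. Adding to $M$ the pullback of a sufficiently ample divisor under the contraction of $R$, we can assume $M-A$ is ample. By Lemma \ref{l-free}, some member of $|mM|$ with $m\lesssim1$ does not contain $\Gamma$. It meets $\Gamma$, and its index at a point of intersection is $\lesssim1$. So $1/(M\cdot\Gamma)\lesssim1$, and the claim holds for the integers $(G_j\cdot\Gamma)/(M\cdot\Gamma)$.

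Suppose $K_X\cdot R>0$. Then $B\cdot R<0$, so the contraction of $R$ is birational. If it is small, apply the previous case to the flip, which has the same wall. Otherwise it contracts a divisor $E$ and gives a $\mu$-fibration $Y$ with $a(E,Y,0)\le1$. The wall is then the kernel of
$$
D\mapsto\ord_ED-\ord_ED_Y .
$$
By Proposition \ref{p-poly}(3) on $X$ and $Y$, the values of this functional on the $G_j$ are $\lesssim k$ in absolute value. Its values on Weil divisors form a group of rational numbers with denominators $\lesssim1$, so they have a common denominator $\lesssim1$. This proves the claim.

\step{2}{We find a very ample divisor.}
By Step 1 and Cramer's rule, each edge of the nef cone of $X$ over $Z$ contains a non-zero integer vector with entries at most $(\rho bk)^\rho$ in absolute value, where $b\lesssim1$. Add up a maximal linearly independent set of these vectors in the face corresponding to $X_1$. We get a Weil divisor $G$, semi-ample over $Z$ and defining $X\to X_1$, with
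$$
\pm G\preceq k_1N,\qquad k_1=\lceil k\rho^2(\rho bk)^\rho\rceil.
$$
By Proposition \ref{p-poly}(1), $G'=G+(k_1l+1)A$ is the pullback of an ample divisor on $X_1$, and $G'-A$ is nef.

Let $I'\le3^I$ be the least common multiple of the natural numbers up to $I$. Then $I'G'$ is Cartier, and it descends to a Cartier divisor on $X_1$ by the base point free theorem. By \cite[Theorem 1.1 and Lemma 1.2]{Ko}, a multiple of it depending only on $d$ is very ample. The bound follows from $G'\preceq(k_1(l+1)+1)N$ and $\vol(N)\lesssim1$, after increasing $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Make a small $\Q$-factorialisation $X'$ of $X$ into a $\mu$-fibration as in \ref{ss-mu}. By Propositions \ref{p-poly} and \ref{p-gen}, we have $\rho(X)\le\rho(X')\lesssim1$, and Proposition \ref{p-ample} applies to $X'\to X$ with $I,\rho,\log k\lesssim1$.
\end{proof}

\section{\bf Fibrations over curves}

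\begin{proof}[Proof of Theorem \ref{t-curve}]
We can assume $d\ge2$ and $\deg A=r$. Throughout, $C$ denotes constants depending only on $d,\epsilon$. Pass to a $\mu$-fibration as in \ref{ss-mu}, with $\eta=\epsilon/2$. By Proposition \ref{p-ample}, it is enough to show that the local index and the Picard number are at most $Cr^{d-1}$, and that $N^1(X/Z)$ is spanned by prime divisors $\preceq CN$.

\step{1}{We bound the local index.}
In the proof of Proposition \ref{p-poly}, the divisor $G$ is now a general fibre. So the numbers $1/\tau$, $l$ and $m$ of Steps 2, 3 and 5 there are at most $C$. By \eqref{e-vol} we have $M^d\le Cr$ on $X^+$. Also $M^d\ge M^{d-1}\cdot A\ge r/C$, so $\vol(N)\ge r/C$.

Theorem \ref{t-sh} gives $\ord_Ef^*z\le C\,a(E,X,B)$, and $h^0((l+2)A)\le Cr$. So \eqref{e-T} and \eqref{e-plus} give $\ord_EP\le Cr\,a(E,X,0)$ for $P\in|N|_\Q$. By Lemma \ref{l-index}, the local index of $X$ is at most $Cr^{d-1}$.

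\step{2}{We choose a klt complement.}
For $n\ge3$ and $z\in Z$ we have $H^1(X^+,nM-f^*z)=0$, so $f_*\mathcal O(nM)$ is globally generated. Apply Theorem \ref{t-sh} on the ample model $X_0$. It gives $3\le n\le C$ such that $(X^+,\Lambda)$ is klt when $n\Lambda$ is a general member of $|nM|$. We have $n(K_{X^+}+\Lambda)\sim n(l+2)A$. The crepant transform of $\Lambda$ on $X$ is effective, so every prime divisor $E$ on $X$ has $a(E,X^+,\Lambda)\le1$.

Take $W$ dominating both $X$ and $X^+$. Lemma \ref{l-deg} gives $H^d\le Cr$ and $\|\Lambda_W\|\le Cr$. Since $H-A$ is nef and $A\equiv rF$, the $H$-degrees of a general fibre and of its intersection with $\Supp\Lambda_W$ are at most $C$.

\step{3}{We pull back a toroidal model from a fixed family.}
General sections of $H$ map $W$ birationally onto a hypersurface $V=\{P=0\}$ in $\PP^d\times Z$, of bidegree at most $(C,Cr)$. Take the horizontal components of $\Lambda_W$ that remain divisors on $V$, and form the fibrewise cone over them from a general point. Multiply its equation by a non-zero partial derivative of $P$. This gives a form $Q$ of bidegree at most $(C,Cr)$. The generic fibre of $\{P=0,\,Q\neq0\}$ is smooth, and no component of $\Lambda_W$ is a divisor on it.

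The coefficients of $P$ and $Q$ define a morphism $\gamma\colon Z\to\mathcal P$ of degree $\le Cr$. Here $\mathcal P$ is one of finitely many products of two projective spaces, independent of $r$. Consider the locus in $\mathcal P$ where $\{P=0\}$ is integral and $\{P=0,\,Q\ne0\}$ is smooth and non-empty. By weak toroidalisation \cite[Theorem 2.1]{AK}, \cite[Theorem 1.1]{ADK} and noetherian induction, this locus is a finite union of irreducible strata $S$ with the following properties.
\begin{enumerate}
\item[(a)] $S$ is the complement in its closure of a hypersurface $\mathcal H\subset\mathcal P$.
\item[(b)] There is a toroidal morphism $(\mathcal X,\mathcal D)\to(\bar S,\mathcal E)$ of projective log smooth pairs. Here $\bar S$ maps birationally onto the closure of $S$, and $\mathcal E$ maps into $\mathcal H$. Over $S$ this map is an isomorphism, and $\mathcal X\setminus\mathcal D$ is a fibrewise dense open subset of $\{P=0,\,Q\ne0\}$.
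\item[(c)] If the fibres over $S$ are rationally connected, there is a multihomogeneous form $Q'$ on $\PP^d\times\mathcal P$ such that each geometric fibre of $\{P=0,\,Q'\ne0\}\to S$ is smooth and non-empty, with torsion Picard group.
\end{enumerate}
For (c), note that in a smooth family of rationally connected varieties the rational Picard groups equal $H^2$ and so form a local system. So it suffices to let $Q'$ vanish on divisors generating the Picard group of the geometric generic fibre, and to shrink $S$.

Let $S$ be the stratum containing the generic point of $\gamma(Z)$, and write $\gamma^*\mathcal H=\sum h_zz$. Then $\sum h_z\le Cr$. Lift $\gamma$ to $\bar S$. Let $Y$ be the normalised main component of $\mathcal X\times_{\bar S}Z$, and let $\Lambda_Y$ be the crepant transform of $\Lambda$.

If $h_z=0$, the fibre $Y_z$ is smooth and irreducible, and it is a divisor of positive $H$-degree on $W$. Let $\Sigma\subset Z$ consist of the points where $h_z>0$ or where $Y_z$ is a component of $\Lambda_Y$. By Step 2, $\#\Sigma\le Cr$. Let $D_Y$ be the union of the preimages of $\mathcal D$ and $\Sigma$. It contains $\Supp\Lambda_Y$. The pair $(Y,D_Y)$ is the saturated base change of a log smooth morphism to the log curve $(Z,\Sigma)$, so it is toroidal \cite{Ka}.

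\step{4}{We count components of fibres.}
Let $E$ be a component of the fibre of $X$ over $z$. Suppose $z\notin\Sigma$. Then $(Y,\Lambda_Y+Y_z)$ is log smooth near $Y_z$, and $Y_z$ is its only lc place. Every other divisor over $z$ therefore has log discrepancy $>1$ for $(Y,\Lambda_Y)$. So $E=Y_z$.

Suppose $z\in\Sigma$. The divisor $D_Y-\Lambda_Y$ is $\Q$-Cartier and $\ge\frac1nD_Y$. So $a(E,Y,D_Y)<1$. As $K_Y+D_Y$ is Cartier, $a(E,Y,D_Y)=0$. Hence $E$ is toroidal, and $\ord_E(D_Y-\Lambda_Y)\le1$. Thus $E$ is determined by a stratum of $Y$ over $z$ together with the integers $\ord_Ef^*z$ and $\ord_E\mathcal D_i$, where $\mathcal D_i$ runs through the components of $\mathcal D$.

There are at most $C$ strata over $z$. Indeed, they cover components of fibres of strata of $\mathcal X$. The total degree of each cover is bounded by the torsion in the cokernels of the finitely many lattice maps describing $\mathcal X\to\bar S$.

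By Theorem \ref{t-sh}, $\ord_Ef^*z\le C$. If $\mathcal D_i$ is vertical over $\bar S$, it lies over $\mathcal H$, so $\ord_E\mathcal D_i\le Ch_z$. If it is horizontal, its pullback is a reduced part of $D_Y$, so $\ord_E\mathcal D_i\le n$. The cone of a stratum has dimension at most $d$. So for fixed $\ord_Ef^*z$ these vectors lie in an affine space of dimension $\le d-1$, which leaves at most $C(1+h_z)^{d-1}$ choices for $E$. As the general fibres have Picard number at most $C$,
$$
\rho(X)\le C+C\sum_{z\in\Sigma}(1+h_z)^{d-1}\le Cr^{d-1}.
$$

\step{5}{We bound the generators.}
Fano type varieties are rationally connected, so (c) applies. Hence $N^1(X/Z)$ is spanned by the vertical prime divisors, the components of $R_X$, and the divisors lying in $\{Q'=0\}$. The pullback of $Q'$ to $\PP^d\times Z$ has bidegree at most $(C,Cr)$. So all these divisors are $\preceq CN$.
\end{proof}

\section{\bf Fibrations of large degree}

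\begin{proof}[Proof of Theorem \ref{t-lower}]
Put $e=d-1\ge2$. We build a polyhedral subdivision of $\R^e$ on which the bending of any convex function doubles at each point of a long path.

\step{1}{We construct the subdivision.}
List the points of $\{1,\dots,n\}^e$ as $p_1,\dots,p_{n^e}$, so that consecutive points are at distance $1$. Let $\psi_j$ be the function with value $1$ at $p_j$ that is affine on each orthant centred at $p_j$ and has the following slopes along the coordinate rays from $p_j$: slope $-\frac43$ towards $p_{j-1}$ and $p_{j+1}$, and slope $-4$ along the other rays.

The set $\{\psi_j\ge0\}$ lies in the $\ell^1$-ball of radius $\frac34$ about $p_j$. Two of these sets meet only if their indices are consecutive. Put
$$
\psi=\max\{0,\,2^j\psi_j\mid 1\le j\le n^e\},\qquad
\theta=\psi+\lambda\sum_{i=1}^e\sum_{m=0}^{n+1}|x_i-m| .
$$
The function $\psi$ is convex on each cell of the grid formed by the hyperplanes $x_i=m$. So $\theta$ is convex for $\lambda\gg0$. Let $\mathcal S$ be the subdivision into its domains of linearity.

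The vertices of $\mathcal S$ lie in $[0,n+1]^e$ and include the $p_j$. They are cut out by equations of the forms $x_i=m$, $\psi_j=0$ and $\psi_j=2\psi_{j+1}$. So they lie in $\frac1b\Z^e$ for some $b$ depending only on $d$. Put $q=\lfloor1/\epsilon\rfloor$, and take $n$ maximal with $b(n+1)\le rq$. If $r/\epsilon$ is large, then $n\ge r/(4b\epsilon)$.

\step{2}{We construct the fibration.}
Use coordinates $(u,t)$ on $\Z^e\times\Z$. Form the complete fan consisting of the closed cones over the cells of $b\mathcal S\times\{q\}$, the cones spanned by $(0,-1)$ and a coordinate orthant of $\R^e\times\{0\}$, and their faces. It defines a toric variety $X$, and $t$ defines a contraction $f\colon X\to\PP^1$. The function $\theta$ shows that $f$ is projective. So $X$ is projective and of Fano type over $\PP^1$. The fibre $F$ over $\infty$ is $(\PP^1)^e$. Counting rays, a small $\Q$-factorialisation of $X$ has Picard number $\ge n^e$.

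Define
$$
h(u,t)=\epsilon|t|+\tfrac12\max\{0,|u|_\infty-rt\},\qquad a(u,t)=h(u,t)-\tfrac r2\max\{0,-t\}.
$$
The function $h$ is convex. We have $a\ge\epsilon$ at all non-zero lattice points, and $a\ge\frac12$ at those with $t=0$. We also have $a\le1$ at the primitive generators of the rays of $X$.

Take a projective toric resolution $W\to X$ on whose cones $h$ is linear. Let $w_i$ be its ray generators and $D_i$ the corresponding divisors. Then $\sum h(w_i)D_i$ is semi-ample. Let $G$ be a general member of its $\R$-linear system, with small coefficients. The sub-pair with boundary
$$
B_W=\sum(1-a(w_i))D_i+G
$$
is log smooth and sub-$\epsilon$-lc, and $K_W+B_W\sim_\R\frac r2F$. The pushdown $B$ of $B_W$ is effective. So $(X,B)\to\PP^1$ is a $(d,r,\epsilon)$-Fano type fibration with $\frac12$-lc general log fibres.

\step{3}{We estimate ample divisors.}
Let $H$ be an ample Cartier divisor on $X$. Restricting its support function to $t=q$ and rescaling gives a convex function $\varphi$ on $\R^e$ with integral slopes, whose domains of linearity are the cells of $\mathcal S$.

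Let $\sigma$ be a unit cube of the grid with vertex $p_j$. The cells $\sigma\cap\{\psi=0\}$ and $\sigma\cap\{\psi=2^j\psi_j\}$ share a facet, as one sees along the diagonal of $\sigma$ from $p_j$. So the corresponding affine pieces of $\varphi$ differ by $y_{j,\sigma}\psi_j$ for some $y_{j,\sigma}>0$.

Suppose $\sigma$ also contains $p_{j+1}$. On the edge $[p_j,p_{j+1}]$ there is a point where $\psi_j=2\psi_{j+1}>0$. Continuity of $\varphi$ there gives $y_{j+1,\sigma}=2y_{j,\sigma}$.

Now follow an edge of $\sigma$ away from $p_j$. At the first break, the slope of $\varphi$ jumps by $2y_{j,\sigma}$ if the edge leads to $p_{j-1}$, and by $4y_{j,\sigma}$ otherwise. So two cubes sharing an edge at $p_j$ have the same $y_{j,\sigma}$. As $e\ge2$, the number $y_j=y_{j,\sigma}$ is independent of $\sigma$. Thus $y_j=2^{j-1}y_1$, and $4y_1$ is a positive integer. Hence some coordinate slope of $\varphi$ jumps by at least $2^{n^e-2}$.

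The degree of $H$ on a ruling of $F=(\PP^1)^e$ is the total variation of the corresponding slope. So $H^{d-1}\cdot F\ge2^{n^e-2}$. Finally, $F$ corresponds to a facet of the lattice polytope of $H$, so
$$
H^d\ge H^{d-1}\cdot F\ge2^{n^e-2}.
$$
This proves the theorem for $c$ sufficiently small.
\end{proof}

\end{document}
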